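# All local conservation laws of Skyrme-type models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field theory in higher dimensions is often called integrable if it has infinitely many conservation laws. For Skyrme-type models these laws have been sought among the Noether currents of volume-preserving diffeomorphisms of target space. We determine all local conservation laws, with any number of derivatives and any dependence on the coordinates, for a class of models with three-dimensional target space, field-dependent quadratic, quartic and sextic terms, and an arbitrary potential. Each is the Noether current of a point symmetry. The Skyrme model has exactly 16 conservation laws, or 13 with a pion mass, and the BPS model is the only integrable generalized Skyrme model. We also find all target space Noether currents conserved in the two integrable submodels of the Skyrme model. For the strong submodel the known list is complete. The weak submodel has three infinite families where one was known, and they do not close into a Lie algebra.

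## 1 Introduction

The solvable non-linear field theories in 1+1 dimensions owe much of their structure to infinitely many conservation laws. The generalized zero curvature representation of [1] carries this property to higher dimensions, where it may hold in a full theory or only in a submodel defined by extra constraints.

For the Skyrme model, Ferreira and Sánchez-Guillén found such a submodel [2]. Adam, Sánchez-Guillén and Wereszczyński then found a larger one, with weaker constraints [3]. In [4] they traced the currents of both submodels to volume-preserving diffeomorphisms of target space and tabulated sufficient conditions for their conservation in a wide class of models. These tables were refined in [5]. Later the BPS Skyrme model was shown to have infinitely many conservation laws without any constraint [6].

All this work starts from an ansatz for the current, so it does not exclude hidden currents with higher derivatives, like those of the sine-Gordon model. The Skyrme model is generally regarded as non-integrable [7], but we know of no proof. Even within the ansatz, [4] left open whether the currents of [2] are complete.

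Results valid to all orders exist for non-linear Poisson equations [8], the vacuum Einstein equations [9], some evolution systems [10] and incompressible Euler flow [11]. Like these works, we study the dependence on the highest derivatives. The Skyrme equations pose a particular difficulty: they form a quasilinear system whose wave cone has several sheets, and no wave changes its own speed. We use the interaction between different waves instead. This is close in spirit to the resonance obstructions of Zakharov and Schulman [12].

Our main aim is to remove the ansatz. Theorem 1 gives all local conservation laws of the models defined in Section 2. They number at most 16, except in purely quartic models, where they number at most 21. Theorem 2 gives necessary and sufficient conditions for the conservation of target space Noether currents in the two submodels.

Section 2 describes the models and their wave cones. Section 3 derives a transport equation for the leading part of a conserved current. Section 4 solves it and classifies the currents of the full models. Section 5 treats the submodels. The results are collected in tables at the ends of Sections 4 and 5.

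We use the metric $\eta=\mathrm{diag}(-1,1,1,1)$. Target space coordinates are $X^i$, their first derivatives are $p^i_\mu$, and $D_\mu$ is the total derivative. For a symmetric matrix we write $N(v,w)=v^TNw$, without complex conjugation. The adjugate is $\operatorname{adj}$, and $L_Y$ is the Lie derivative.

## 2 Geometry of the models

Let the target space be a connected three-dimensional manifold. In terms of the strain matrix $S^{ij}=p^i_\mu p^{j\mu}$ (cf. [13]), our Lagrangians are

$$
\mathcal L=-\tfrac12F-V,\qquad F=\operatorname{tr}(\alpha S)+\operatorname{tr}(\beta\operatorname{adj}S)+\gamma\det S. \tag{1}
$$

Here $V(X)$ is any smooth potential. The couplings $\alpha(X),\beta(X),\gamma(X)$ are smooth positive semidefinite forms which measure lengths, areas and volumes on target space. We assume that

$$
\beta>0\ \text{everywhere},\qquad\text{or}\qquad \alpha>0\ \text{and}\ \gamma>0\ \text{everywhere}. \tag{2}
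$$

The generalized Skyrme models have target $S^3$ with its round metric $\mathbf g$, and

$$
\alpha=c_2\,\mathbf g,\qquad \beta=c_4\operatorname{adj}\mathbf g,\qquad \gamma=c_6\det\mathbf g, \tag{3}
$$

with constants $c_j\ge0$ and $c_4+c_6>0$. They satisfy (2) unless $c_2=c_4=0$, which is the BPS model. The Skyrme model itself has $c_2,c_4>0$ and $c_6=0$.

Define the symmetric matrix $N$ by $\delta F=\operatorname{tr}(N\delta S)$, and put $M=\beta+\gamma S$. Then

$$
F(S+T)=F(S)+\operatorname{tr}(NT)+\operatorname{tr}(M\operatorname{adj}T)+\gamma\det T. \tag{4}
$$

Define $K(w)$ by $v^TK(w)v=M(w\times v,w\times v)$. Taking $T=szz^T+tvv^T$ in (4) gives

$$
N(S+szz^T)=N(S)+sK(z). \tag{5}
$$

Expanding $\det M$ and differentiating with respect to $S$ gives

$$
\operatorname{adj}M=\gamma N+\Delta,\qquad \Delta\equiv\operatorname{adj}\beta-\gamma\alpha. \tag{6}
$$

Note that $\Delta$ depends only on $X$. For invertible $M$ one also has, as is seen by diagonalizing $M$,

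$$
K(w)=\det M\,\big[(w^TM^{-1}w)M^{-1}-M^{-1}ww^TM^{-1}\big]. \tag{7}
$$

The field equations have the form $E=A^{\mu\nu}X_{\mu\nu}+\dots=0$. To find the symbol $A(k)=A^{\mu\nu}k_\mu k_\nu$, replace $p$ by $p+t\,v\otimes k$ and put $w^i=p^i_\mu k^\mu$. Then $S$ changes by $t(vw^T+wv^T)+t^2k^2vv^T$, and the coefficient of $t^2$ in (4) gives

$$
A(k)=k^2N-K(w),\qquad w=pk. \tag{8}
$$

This has the form of the wave operator of crystal optics. Related symbols were studied, for questions of causality, in [14, 15].

By (5), $A(k)=k^2N(S-ww^T/k^2)$ when $k^2\neq0$. For $S=\sum z_mz_m^T$ we have

$$
N(v,v)=\alpha(v,v)+\sum_m\beta(z_m\times v,z_m\times v)+\gamma\,(\operatorname{adj}S)(v,v).
$$

By (2), this is positive definite if $S$ has rank at least two, and always if $\alpha>0$. There are two consequences.

First, $A(dt)$ is invertible if the spatial gradient has rank at least two, and always if $\alpha>0$. We allow all $p$ if $\alpha>0$ everywhere. Otherwise we work on the connected dense set where this rank condition holds.

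Second, if $p$ is static and of rank three, then $A(k)>0$ for all real spatial $k\ne0$. For such $p$ the polynomial $\det A(k)$ has no linear factor, because every complex linear form vanishes at some real spatial $k\neq0$.

We call $(X,p)$ *generic* if $S,N,M$ are invertible, $\det A$ has no linear factor, and one of the following holds.

* **Simple case:** $\Delta\neq0$, and $N^{-1}K(w)$ has three distinct eigenvalues for some $w$.
* **Double case:** $\Delta=0$ near $X$, and $S$ is not proportional to $M$.

Generic points form an open dense set. Indeed, the conditions are open, and for fixed $X$ each excludes an algebraic set of $p$. We must only check that these sets are proper. The first conditions hold at static $p$ of rank three. If $\Delta=0$, then (2) forces $\beta>0$ and $\gamma>0$, so $S\propto M$ is exceptional.

If $\Delta\neq0$, there is an $S>0$ for which $MN$ is not a multiple of the identity. For $\gamma\neq0$ this follows from $\gamma MN=\det M-M\Delta$. For $\gamma=0$ it follows from (5), since $M$ is constant and $K(z)$ has rank two. Choose coordinates with $N=1$ and $M=\mathrm{diag}(m_1,m_2,m_3)$. At $w=(1,0,0)$ the eigenvalues are $0,m_2,m_3$, and similarly on the other axes. They are therefore distinct on some axis.

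From now on $k$ is complex. At a generic point choose $n$ with $pn=0$ and $n^2=1$, and use $\omega=n\cdot k$ and $w$ as coordinates for $k$. Then $k^2=\omega^2+w^TS^{-1}w$.

Since $K(w)w=0$, one eigenvalue of $N^{-1}K(w)$ is zero. In the double case, (6) and (7) show that the other eigenvalue is $\gamma\,w^TM^{-1}w$, with eigenspace $N(w,v)=0$. In both cases $N^{-1}K(w)$ is diagonalizable for almost all $w$. Each eigenvalue $\kappa(w)$ defines a *sheet* of the wave cone $\det A=0$,

$$
H\equiv k^2-\kappa=\omega^2-\Omega(w)=0,\qquad \Omega=\kappa-w^TS^{-1}w. \tag{9}
$$

No $\Omega$ vanishes identically, since $\omega$ does not divide $\det A$. We work at those $w$ where the multiplicities are the generic ones and all $\Omega\neq0$. There $\ker A(k)$ is the eigenspace of $\kappa$. The sheet $\kappa=0$ is the light cone, with $\ker A=\mathbb Cw$. We call the other sheets *transverse*.

**Lemma 1.** *At a generic point, let $f(k)$ be a row of polynomials which annihilates $\ker A(k)$ for a dense set of $k$ in the wave cone. Then $f=bA$ for a polynomial row $b$.*

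*Proof.* Since $A-\omega^2N$ depends only on $w$, division gives $f=bA+f_0(w)+\omega f_1(w)$. For an eigenvector $v$ of $N^{-1}K(w)$, both roots $\omega=\pm\sqrt\Omega$ can be used, so $f_0v=f_1v=0$. The eigenvectors span $\mathbb C^3$. ∎

## 3 Conserved currents and their symbols

A *conserved current* is a smooth function $J^\mu$ of $x$, $X$ and finitely many derivatives of $X$, such that $D_\mu J^\mu=0$ by virtue of the field equations and their derivatives. Two currents are *equivalent* if locally they differ by a current which vanishes on shell plus one which is conserved identically. A *conservation law* is an equivalence class. Topological currents, such as the baryon current, are therefore not counted.

Since $A(dt)$ is invertible, we can eliminate $X_{tt}$ and its derivatives. We call the remaining variables *free*. If $J$ is written in free variables, integration by parts in space gives an equivalent current with

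$$
D_\mu J^\mu=Q\cdot E,\qquad Q=A(dt)^{-1}\,\frac{\delta J^0}{\delta X_t}, \tag{10}
$$

identically. The *characteristic* $Q$ depends only on free variables. Two currents are equivalent exactly when their characteristics agree. By Noether's theorem, the possible $Q$ are those for which $\delta X=Q$ changes $\mathcal L$ by a divergence. These facts are standard [16, 17].

For a function $f$ of the free variables with derivatives of order at most $s$, define the row

$$
f^{[s]}(k)_j=\sum_{|I|=s}\frac{\partial f}{\partial X^j_I}\,k^I.
$$

It is at most linear in $k_0$, while the coefficient of $k_0^2$ in $A$ is invertible. Hence

$$
f^{[s]}=bA\quad\Longrightarrow\quad f^{[s]}=0. \tag{11}
$$

Let $Q$ have order at most $r\ge1$, and put $q=Q^{[r]}$. Let $\ell_E=\ell_E^*$ and $\ell_Q$ be the linearizations of $E$ and $Q$. The Euler operator annihilates the divergence (10), so $\ell_EQ+\ell_Q^*E=0$ identically. We linearize this identity and then go on shell. The result is

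$$
\ell_E\ell_Q+\ell_Q^*\ell_E+\delta_Q\ell_E=0, \tag{12}
$$

where $\delta_Q\ell_E$, the variation of $\ell_E$ along $Q$, has order at most two.

Write the symbols of $\ell_E$, $\ell_Q$ and $-\ell_Q^*$ as $A+B+\dots$, $q+\tilde q+\dots$ and $\rho+\tilde\rho+\dots$, in decreasing degree. The two highest orders of (12) are

$$
Aq=\rho A,\qquad \rho=(-1)^{r+1}q^T, \tag{13}
$$

$$
A\tilde q+Bq+\partial A\,Dq=\tilde\rho A+\rho B+\partial\rho\,DA\qquad(r\ge2). \tag{14}
$$

Here $\partial=\partial/\partial k_\mu$ and $D=D_\mu$, summed over $\mu$. For $r=1$, the left side of (14) has the additional term $\delta_QA$.

Let $r\geq2$. We reduce (14) to a transport equation, as is usual in geometrical optics (cf. [18]). Fix a sheet. Let the one or two columns of $v$ span its eigenspace, with $v^TNv=1$, and put $Z=Nv$. Then $Av=HZ$.

By (13), $q$ preserves $\ker A$. With $\Lambda=Z^Tqv$ we may therefore write $qv=v\Lambda+HW$. Inserting this in (13) gives $\rho Z=Z\Lambda+AW$. On $H=0$ it follows that

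$$
v^TA=0,\qquad v^T\rho=\Lambda v^T,\qquad v^T(\partial A)v=\partial H,\qquad \Lambda^T=\pm\Lambda .
$$

Differentiating the preceding identities gives, again on $H=0$,

$$
\begin{aligned}
(Dq)v&=vD\Lambda+(Dv)\Lambda+(DH)W-qDv,\\
v^T(\partial A)q&=v^T(\partial\rho)A+\Lambda v^T\partial A,\\
ADv+(DA)v&=(DH)Z,\\
v^T(\partial A)W-v^T(\partial\rho)Z&=-\partial\Lambda-[v^T\partial Z,\Lambda].
\end{aligned}
$$

Multiply (14) by $v^T$ on the left and $v$ on the right, and use these four lines in turn. We obtain

$$
\partial H\,D\Lambda-DH\,\partial\Lambda+[\Gamma,\Lambda]=0,\qquad \Gamma=v^TBv+v^T\partial A\,Dv-DH\,v^T\partial Z.
$$

Hence each trace $\lambda=\operatorname{tr}\Lambda^j$, which is homogeneous of degree $jr>0$ in $k$, obeys

$$
\partial H\,D\lambda-DH\,\partial\lambda=0\qquad\text{on }H=0. \tag{15}
$$

Only the restriction of $\lambda$ to $H=0$ enters this equation.

Next we test (15) with a second wave. Suppose $\lambda$ has order at most $s$, where $s\ge1$, and let $A(l)y=0$. Adding a multiple of $y\otimes l^{s+1}$ to the derivatives of order $s+1$ preserves the field equations and their derivatives up to that order. Equation (15) is affine in these derivatives, so complex $y$ and $l$ are allowed. With $H'(l)=l_\mu\partial H/\partial k_\mu$, and similarly $\lambda'(l)$, we get

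$$
H'(l)\,\lambda^{[s]}(l)y=\lambda'(l)\,H^{[s]}(l)y. \tag{16}
$$

The wave cone contains no hyperplane, so $H'(l)\ne0$ on a dense subset of it. If $H^{[s]}=0$, Lemma 1 and (11) therefore give $\lambda^{[s]}=0$. This applies on every sheet for $s\ge2$, and on the light cone also for $s=1$. Descending induction on $s$ proves the following.

**Lemma 2.** *For $r\ge2$, the restriction of $\lambda$ to a transverse sheet depends only on $x,X,p,k$ and obeys (16) with $s=1$. Its restriction to the light cone depends only on $x,X,k$.*

## 4 Conserved currents in the full models

We first show that $q=0$ at generic points when $r\ge2$. We then treat first order characteristics.

**Simple transverse sheets with $\Delta(v,v)\neq0$.** In (16), take a light cone wave, $l^2=0$ and $y=z\equiv pl$, with $l$ in the hyperplane $\Pi=\{H'(l)=0\}$. Put $b_z=z\times v$ and $b_w=w\times v$. On $H=0$, any variation satisfies $\delta H=v^T\delta A\,v$, and (8) gives

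$$
k^2=M(b_w,b_w),\qquad H'(l)=2k\cdot l-2M(b_z,b_w).
$$

The variation $\delta p=z\otimes l$ has $\delta S=2zz^T$ and $\delta w=(k\cdot l)z$. Using (5), then $H'(l)=0$, we find

$$
\begin{aligned}
\tfrac12H^{[1]}(l)z&=k^2M(b_z,b_z)-\gamma(z\cdot b_w)^2-(k\cdot l)M(b_z,b_w)\\
&=(\operatorname{adj}M)(b_z\times b_w,b_z\times b_w)-\gamma(z\cdot b_w)^2\\
&=(z\cdot b_w)^2\,\Delta(v,v).
\end{aligned} \tag{17}
$$

The last step uses $b_z\times b_w=(z\cdot b_w)v$ and (6). Thus $\lambda'(l)=0$ for all null $l\in\Pi$ with $pl\cdot b_w\neq0$.

These $l$ span $\Pi$. Indeed, $b_w\ne0$ because $k^2=\kappa\neq0$, so $pl\cdot b_w$ is a non-zero linear form in $l$. It vanishes at $n$, which is not in $\Pi$ since $H'(n)=2\omega$. Its zero set in $\Pi$ is therefore a 2-plane. This plane contains the non-null $k$, so it contains at most two null lines. The null vectors of $\Pi$ form a quadric cone of rank at least two, which still spans $\Pi$ after two lines are removed.

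Since $k\in\Pi$, Euler's relation gives $jr\lambda=\lambda'(k)=0$.

**The remaining transverse sheets.** We claim that the double sheet, and any open piece of a simple sheet on which $\Delta(v,v)=0$, have

$$
H=k^2-w^TCw,\qquad C=\gamma M^{-1},\quad\gamma\neq0. \tag{18}
$$

For the double sheet this was shown in Section 2. On a simple sheet, the eigenvalue equation $\kappa Nv=-w\times M(w\times v)$ implies

$$
w\cdot Nv=0,\qquad w\cdot(v\times MNv)=0.
$$

Suppose $v\times MNv\ne0$ somewhere. The two conditions are then independent, because $v$ annihilates $v\times MNv$ but not $Nv$. So the direction of $v$ determines that of $w$, and the map $[w]\mapsto[v]$ of projective planes is locally injective, hence open. Its image cannot lie in the conic $\Delta(v,v)=0$.

Therefore $MNv=\nu v$ for a scalar $\nu$. By (6), $0=\Delta(v,v)=\det M/\nu-\gamma$. Since $w^TM^{-1}v=0$, equation (7) now gives $\kappa=\gamma\,w^TM^{-1}w$, as claimed.

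Put $\chi=Cw$. From $\delta C=-C\,\delta S\,C$ one finds $H^{[1]}(l)y=-(\chi\cdot y)H'(l)$ for all $y$ and $l$. Dividing (16) by $H'(l)$ and applying Lemma 1 shows that on $H=0$ the function $\lambda$ is annihilated by all the vector fields

$$
T^\mu_i=\frac{\partial}{\partial p^i_\mu}+\chi_i\frac{\partial}{\partial k_\mu}.
$$

They satisfy $T_i^\mu H=0$ and $T^\mu_i\chi_m=\frac12C_{im}\,\partial H/\partial k_\mu$. So $\lambda$ is also annihilated on $H=0$ by

$$
[T^\mu_i,T^\nu_m]=\tfrac12C_{im}\Big(\frac{\partial H}{\partial k_\mu}\frac{\partial}{\partial k_\nu}-\frac{\partial H}{\partial k_\nu}\frac{\partial}{\partial k_\mu}\Big).
$$

Contracting with $k_\nu$ gives $\lambda=0$ again. By continuity, $\Lambda=0$ on all simple transverse sheets.

On the double sheet we have so far only $\operatorname{tr}\Lambda=\operatorname{tr}\Lambda^2=0$. This gives $\Lambda^T\Lambda=\pm\Lambda^2=0$. If $\Lambda\neq0$, then for some constant $c$ the polynomial vector $e(k)=q(k)(Nw\times c)$ is non-zero on the irreducible quadric $\omega^2=\Omega(w)$. On this quadric it satisfies $N(e,e)=N(e,w)=0$.

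In coordinates with $N=1$, it follows that $w\times e=\tau e$ with $\tau^2=-N(w,w)$. Here $\tau=\tau_0(w)+\omega\tau_1(w)$ is a rational function on the quadric. Hence $-N(w,w)$ equals $\tau_0^2$ or $\tau_1^2\Omega$. Since $N(w,w)$ is an irreducible quadratic, the first case is impossible and the second requires $\Omega\propto N(w,w)$. But $\Omega=w^T(\gamma M^{-1}-S^{-1})w$ and $N\propto M^{-1}$, so $S\propto M$, which is not generic. Thus $\Lambda=0$ on the double sheet too.

**The light cone.** Divide as in Lemma 1, so that $q=bA+q_0(w)+\omega q_1(w)$. On the light cone $qw=\lambda w$. Using both signs of $\omega$ gives

$$
q_0w=\lambda_0w,\qquad q_1w=\lambda_1w,\qquad \lambda=\lambda_0(w)+\omega\lambda_1(w). \tag{19}
$$

The $\lambda_i$ are polynomials, because the components of $w$ have no common factor.

We have shown that $q_0$ and $q_1$ annihilate the transverse eigenvectors, which span the plane $N(w,v)=0$. Therefore

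$$
N(w,w)\,q_i=\lambda_i\,ww^TN.
$$

The irreducible quadratic $N(w,w)$ must then divide both $\lambda_i$. So $\lambda$ vanishes at every complex null $k$ with $N(pk,pk)=0$, and there is such a $k\neq0$.

By Lemma 2, $\lambda$ does not depend on $p$. A small Lorentz transformation of $p$ leaves $N$ fixed and moves this zero. By analyticity, $\lambda$ vanishes on the whole orbit of the zero under the complex Lorentz group. This orbit is the whole null cone without its vertex. Hence $q_0=q_1=0$, and $q=0$ by (11).

By continuity, $q=0$ also at non-generic points. Repeating the argument, we conclude that every characteristic has order at most one.

**First order characteristics.** Let $r=1$. Equation (19) used only (13), so it still holds. Now $q_1$ is constant, so $q_1=\lambda_1\mathbb 1$. Thus $\hat q=q-\lambda\mathbb 1$ is linear in $w$ alone, and $\hat q(w)w=0$.

The coefficient of $\omega^2$ in $A\hat q=\hat q^TA$ says that $N\hat q$ is symmetric. The trilinear form $v^TN\hat q(w)v'$ is then symmetric in $v,v'$ and antisymmetric in $v',w$. Such a form vanishes. Hence, by continuity, everywhere

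$$
\partial Q^i/\partial p^j_\mu=-\zeta^\mu\delta^i_j.
$$

Differentiate with respect to $p^m_\nu$, take $i=j\neq m$, and use the symmetry of second derivatives. This shows that $\zeta$ is independent of $p$, so

$$
Q^i=Y^i(x,X)-\zeta^\mu(x,X)\,p^i_\mu. \tag{20}
$$

Take the $r=1$ form of (14) at null $k$, and multiply by $w^T$ and $w$. Since $Aw=0$ there for all $X$ and $p$, we have $w^T(DA)w=w^T(\delta_QA)w=0$. Since $q=\rho$ is scalar, all that remains is

$$
N(w,w)\,k^\mu k^\nu\big(\partial_\mu\zeta_\nu+p^i_\mu\,\partial_i\zeta_\nu\big)=0.
$$

This holds for all $p$ and all null $k$. Therefore $\zeta$ is independent of $X$, and

$$
\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu=2\sigma(x)\,\eta_{\mu\nu}. \tag{21}
$$

Let $\delta\mathcal L$ be the change of $\mathcal L$ under the point transformation $(\zeta,Y)$. Then (20) is a characteristic exactly when $\delta\mathcal L+4\sigma\mathcal L$ is a divergence. This expression is polynomial in $p$, and each homogeneous part must have vanishing symbol.

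The odd part is the derivative of $\mathcal L$ along $\delta p^i_\mu=\pi^i_\mu\equiv\partial Y^i/\partial x^\mu$. So $A(k)$ is invariant under $p\to p+t\pi$. Take a real null $k$ and $p=z\otimes e$, where $e^2=1$ and $e\cdot k=0$. The coefficient of $t^2$ in (8) gives

$$
(\beta+\gamma zz^T)(\pi k\times v,\pi k\times v)=0
$$

for all $z$ and $v$. By (2), $\pi k=0$. Hence $Y$ is independent of $x$.

The even part has the form (1), with couplings $L_Y\alpha+2\sigma\alpha$, $L_Y\beta$ and $L_Y\gamma-2\sigma\gamma$. By (8) at $k=n$, its symbol vanishes only if all three are zero. The remaining term $-(YV+4\sigma V)$ is a divergence exactly when it is independent of $X$. We have proved the classification in the following theorem.

**Theorem 1.** *For a model (1) satisfying (2), every conserved current, of any order, is equivalent to the Noether current of exactly one pair $(\zeta(x),Y(X))$ obeying (21) and*

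$$
L_Y\alpha=-2\sigma\alpha,\qquad L_Y\beta=0,\qquad L_Y\gamma=2\sigma\gamma,\qquad L_YdV=-4\sigma\,dV. \tag{22}
$$

*Every such pair gives a conservation law. The space of conservation laws has dimension at most 16, unless $\alpha=\gamma=0$ and $V$ is constant. In that case it has dimension at most 21.*

It remains to count. If $\beta>0$, then $Y$ is a Killing vector of the metric $\operatorname{adj}\beta/\sqrt{\det\beta}$. In the exceptional case this leaves 15 conformal vectors and at most 6 Killing vectors.

In all other cases (22) forces $\sigma$ to be constant. The solutions with $\sigma=0$ are the 10 Poincaré generators and at most 6 Killing vectors, of the above metric or of $\alpha$. Allowing $\sigma\ne0$ adds at most one solution.

Suppose there are 6 Killing vectors. The target is then locally homogeneous and isotropic. So $V$ is constant and the couplings have the form (3) for the metric $\mathbf g$ in question, with at least two $c_j$ non-zero. Then $L_Y\mathbf g=\tau\mathbf g$, and two of the conditions $\tau=-2\sigma$, $\tau=0$, $3\tau=2\sigma$ hold. Hence $\sigma=0$, which proves the bound.

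For the generalized Skyrme models, the same argument gives $\sigma=0$ whenever two couplings are non-zero. If $V$ is not constant, we evaluate the constant $YV+4\sigma V$ at the maximum and minimum of $V$. This gives $\sigma=0$ and $YV=0$. The result is Table 1.

**Table 1.** Conservation laws of the generalized Skyrme models (3). The field $\xi$ is the polar angle on $S^3$, and the pion mass term is a non-constant $V(\xi)$. The last row is known from [6].

| Couplings | Potential | Generators | Number |
|---|---|---|---|
| At least two $c_j\neq0$ | constant | Poincaré and $so(4)$ | 16 |
| Only $c_4\neq0$ | constant | conformal and $so(4)$ | 21 |
| $c_2+c_4>0$ | non-constant | Poincaré and all $Y\in so(4)$ with $YV=0$ | 13 for $V(\xi)$ |
| Only $c_6\neq0$ | any | include all volume-preserving $Y$ with $YV=0$ | infinite |

*Remark 1.* Condition (2) cannot simply be dropped. Free fields have $\beta=\gamma=0$, the BPS model has $\alpha=\beta=0$, and the Abelian projection of Yang–Mills dilaton theory [5] has $\gamma=0$ and $\beta$ of rank one. All three have infinitely many conservation laws.

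## 5 Conserved currents in the submodels

Consider the models (3) with $c_2+c_4>0$ and $V=V(\xi)$. Use the coordinates $(\xi,\theta,\varphi)$, in which

$$
\mathbf g=d\xi^2+\sin^2\xi\,(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad u=\tan(\theta/2)\,e^{i\varphi}.
$$

The *weak* submodel [3] requires the gradients of $\xi,\theta,\varphi$ to be mutually orthogonal. The strain matrix in the orthonormal frame is then $\mathrm{diag}(s_1,s_2,s_3)$. The *strong* submodel [2] requires $u_\mu u^\mu=u_\mu\xi^\mu=0$, which adds the condition $s_2=s_3$.

Let $Y$ be any vector field on a coordinate box in target space. We do not assume that it preserves volume. Its current is $J^\mu=Y^i\,\partial\mathcal L/\partial p^i_\mu$, and on solutions $\partial_\mu J^\mu=\delta_Y\mathcal L$.

In the weak submodel the diagonal entries of the strain vary by $\delta_Ys_I=2\epsilon_Is_I$, where

$$
\epsilon_1=\partial_\xi Y^\xi,\qquad \epsilon_2=\partial_\theta Y^\theta+\cot\xi\,Y^\xi,\qquad \epsilon_3=\partial_\varphi Y^\varphi+\cot\theta\,Y^\theta+\cot\xi\,Y^\xi.
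$$

The sum of the $\epsilon_I$ is $\operatorname{div}Y$. Off-diagonal entries enter $F$ only at second order, so

$$
-\partial_\mu J^\mu=\sum_I\epsilon_Is_I\frac{\partial F}{\partial s_I}+YV,\qquad F=c_2\sum_Is_I+c_4\sum_{I<J}s_Is_J+c_6s_1s_2s_3. \tag{23}
$$

This vanishes in the strong submodel if $YV=\epsilon_1=\epsilon_2+\epsilon_3=0$. It vanishes in the weak submodel if in addition $\epsilon_2=0$.

To see that these conditions are necessary, we use two families of local solutions. The hedgehogs $\xi=\xi(r)$, with $\theta,\varphi$ equal to the spatial polar angles, lie in both submodels. Their profile obeys a regular second order equation with free initial data. At every target point they therefore realize all $s_1=\xi_r^2\ge0$ and all $s_2=s_3=s=\sin^2\xi/r^2>0$.

For $s_1=0$, conservation requires $(\epsilon_2+\epsilon_3)(c_2s+c_4s^2)+YV=0$ for all $s>0$. Hence $\epsilon_2+\epsilon_3=YV=0$. Taking $s_1>0$ then gives $\epsilon_1=0$.

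The weak submodel also contains the fields with $\xi=\xi(x^1)$, $\theta=x^2$ and $\varphi$ constant. The equations for $\theta$ and $\varphi$ hold identically, and that for $\xi$ is a regular ordinary differential equation. Here $s_3=0$, and (23) reduces to $\epsilon_2s_2(c_2+c_4s_1)$. Hence $\epsilon_2=0$.

The weak conditions can be integrated. Their solutions include

$$
\begin{aligned}
Y_G&=G(\xi,\theta)\,\partial_\varphi,\\
Y_f&=f_\varphi\,\partial_\theta-\cot\theta\,f\,\partial_\varphi, &&f=f(\xi,\varphi),\\
Y_\psi&=\psi_{\theta\varphi}\,\partial_\xi-\cot\xi\,\big[\psi_\varphi\,\partial_\theta+(\psi_\theta-\cot\theta\,\psi)\,\partial_\varphi\big], &&\psi=\psi(\theta,\varphi).
\end{aligned} \tag{24}
$$

Every solution is a sum of these. One chooses $\psi$ to remove $Y^\xi$, then $f$ to remove $Y^\theta$, and what remains is a $Y_G$.

For the strong conditions, put $u=X^1+iX^2$, $\xi=X^3$ and $g=4\sin^2\xi/(1+u\bar u)^2$. The currents of [2], as written in [4], come from

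$$
\begin{aligned}
gY&=(\partial_2G,\,-\partial_1G,\,0),\\
gY&=\big(\sin2\xi\;H^{(1)},\ \sin2\xi\;H^{(2)},\ -\sin^2\xi\,(\partial_1H^{(1)}+\partial_2H^{(2)})\big),
\end{aligned} \tag{25}
$$

where $G$ is arbitrary and the $H^{(i)}$ are independent of $\xi$. If $\epsilon_1=0$, we can choose the $H^{(i)}$ to remove $Y^3$. The remainder satisfies $\partial_1(gY^1)+\partial_2(gY^2)=0$, so it has a stream function $G$. The list (25) is therefore complete, which settles the question raised in [4].

**Theorem 2.** *The current of a target space vector field $Y$ is conserved on all local solutions of a submodel if and only if $Y$ obeys the conditions in Table 2.*

**Table 2.** Conserved target space Noether currents of the submodels, for $c_2+c_4>0$ and $V=V(\xi)$.

| Submodel | Conditions | Solutions for constant $V$ | Solutions where $V'\neq0$ |
|---|---|---|---|
| Strong | $YV=\epsilon_1=\epsilon_2+\epsilon_3=0$ | both families (25) | first family of (25) |
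| Weak | $YV=\epsilon_1=\epsilon_2=\epsilon_3=0$ | $Y_G+Y_f+Y_\psi$ | $Y_G+Y_f$ |

*Remark 2.* For the weak submodel, [3, 4, 5] list only the abelian family $Y_G$. The full set is not a Lie algebra. For $G=G(\theta)$ and $f=\sin\varphi$, the commutator $[Y_G,Y_f]$ has $\epsilon_2=-G_\theta\sin\varphi$. Closure under commutators therefore does not distinguish the weak submodel from the strong one, as the shorter list had suggested [4].

*Remark 3.* The conditions in Table 2 remain sufficient for every Lagrangian of the class $\mathcal F(gb,g^2c,d,ge)$ of [4] with this $g$, with a potential added. In that class, too, the off-diagonal entries of the strain enter only at second order, and $F$ is symmetric in $s_2$ and $s_3$.

## 6 Conclusions

We have determined all local conservation laws of the models (1) under condition (2). They are the Noether currents of space-time and target space symmetries, and there are finitely many. In particular, the Skyrme model has no hidden local currents. Among the generalized Skyrme models, any non-zero quadratic or quartic coupling destroys the integrability of the BPS model.

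For the submodels, the sufficient conditions of [4] have been replaced by exact ones. The weak submodel has two more infinite families of currents than was known.

Theorem 1 does not cover the non-polynomial Lagrangians admitted in [4], or couplings which violate (2). Theorem 2 concerns only target space Noether currents, so the submodels may have further currents with higher derivatives. Non-local conservation laws are outside the scope of both theorems.

## References

[1] O. Alvarez, L. A. Ferreira and J. Sánchez-Guillén, Nucl. Phys. B 529 (1998) 689.

[2] L. A. Ferreira and J. Sánchez-Guillén, *Infinite symmetries in the Skyrme model*, Phys. Lett. B 504 (2001) 195.

[3] C. Adam, J. Sánchez-Guillén and A. Wereszczyński, *New integrable sectors in Skyrme and 4-dimensional CPⁿ model*, hep-th/0610024.

[4] C. Adam, J. Sánchez-Guillén and A. Wereszczyński, *Conservation laws in Skyrme-type models*, J. Math. Phys. 48 (2007) 032302.

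[5] C. Adam, J. Sánchez-Guillén and A. Wereszczyński, *Integrability and diffeomorphisms on target space*, SIGMA 3 (2007) 123.

[6] C. Adam, J. Sánchez-Guillén and A. Wereszczyński, *A BPS Skyrme model and baryons at large N_c*, arXiv:1007.1567.

[7] O. Alvarez, L. A. Ferreira and J. Sánchez-Guillén, *Integrable theories and loop spaces: fundamentals, applications and new developments*, arXiv:0901.1654.

[8] R. L. Bryant, P. A. Griffiths and D. A. Grossman, *Exterior Differential Systems and Euler–Lagrange Partial Differential Equations*, math/0207039.

[9] I. M. Anderson and C. G. Torre, Commun. Math. Phys. 176 (1996) 479.

[10] S. Igonin, *Conservation laws for multidimensional systems and related linear algebra problems*, nlin/0203051.

[11] A. Shevyakov, *Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow*, arXiv:2609.23772.

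[12] V. E. Zakharov and E. I. Schulman, Physica D 1 (1980) 192.

[13] N. S. Manton, *Geometry of Skyrmions*, Commun. Math. Phys. 111 (1987) 469.

[14] W. W.-Y. Wong, *Regular hyperbolicity, dominant energy condition and causality for Lagrangian theory of maps*, arXiv:1011.3029.

[15] G. Gibbons and E. Goulart, *Inspecting baby Skyrmions with effective metrics*, arXiv:1403.5333.

[16] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993, Chapters 4 and 5.

[17] S. C. Anco and G. Bluman, Eur. J. Appl. Math. 13 (2002) 567.

[18] N. Dencker, J. Funct. Anal. 46 (1982) 351.
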